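\documentclass{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\LL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tt}{(T(t))_{t \ge 0}}

\begin{document}

\title{Zero-class admissibility and the Weiss property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacob, Partington and Pott proved that a modified Weiss condition characterizes zero-class admissibility for three classes of $C_0$-semigroups. The exact range of validity of this characterization is determined. For an arbitrary semigroup on a Hilbert space and an arbitrary Hilbert output space, it holds in finite time if and only if the ordinary Weiss condition characterizes admissibility. The same equivalence is proved in infinite time for all contraction semigroups, exponentially stable semigroups and bounded norm-continuous semigroups, and it is shown to fail for general bounded semigroups. A second counterexample shows that the estimate behind the earlier theorem is false in this generality.
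\end{abstract}

\maketitle

\section{Introduction}

We are concerned with linear systems
\[
\dot x(t)=Ax(t),\qquad y(t)=Cx(t),\qquad t\ge0,
\]
in which $A$ generates a $C_0$-semigroup $\Tt$ on a complex Hilbert space $H$, and $C\in\LL(D(A),Y)$ takes values in a second Hilbert space $Y$. For $0<\eta\le\infty$ let $K_\eta(C)\in[0,\infty]$ be the least constant such that
\[
\int_0^\eta\|CT(t)x\|^2\,dt\le K_\eta(C)^2\|x\|^2,\qquad x\in D(A).
\]

\begin{definition}
We call $C$ {\em finite-time admissible} if $K_\eta(C)<\infty$ for all finite $\eta$, {\em infinite-time admissible} if $K_\infty(C)<\infty$, and {\em zero-class admissible} if $K_\eta(C)\to0$ as $\eta\to0$. An operator with the last two properties is {\em infinite-time zero-class admissible (ITZCA)}.
\end{definition}

One would like to read these properties off the resolvent $R(s)=(sI-A)^{-1}$. For $r\ge0$ not smaller than the growth bound of the semigroup, put
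\[
m_r(C)=\sup_{\re s>r}\sqrt{2\re s}\,\|CR(s)\|.
\]
For a bounded semigroup, the {\em Weiss condition} and the {\em modified Weiss condition} of \cite{JPP09} are
\begin{itemize}
\item (A1) $m_0(C)<\infty$;
\item (B1) $m_0(C)<\infty$, and $m_r(C)\to0$ as $r\to\infty$.
\end{itemize}
They are necessary for infinite-time admissibility and for ITZCA, respectively.

\begin{definition}
A bounded semigroup has the {\em infinite-time Weiss property for $Y$} if every $C\in\LL(D(A),Y)$ satisfying (A1) is infinite-time admissible. An arbitrary semigroup has the {\em finite-time Weiss property for $Y$} if every $C\in\LL(D(A),Y)$ with $m_r(C)<\infty$ for some $r$ is finite-time admissible.
\end{definition}

Weiss \cite{W91} conjectured that the resolvent condition is always sufficient for admissibility. This is true for several classes of semigroups \cite{JP,LM,W91}, but not in general \cite{JPP02,JZ}.

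The zero class originates in work of Xu, Liu and Yung \cite{XLY} on exact observability. Jacob, Partington and Pott \cite[Theorem 3.3]{JPP09} proved that (B1) is equivalent to ITZCA in three cases: contraction semigroups with $\dim Y<\infty$, exponentially stable right-invertible semigroups, and bounded analytic semigroups for which $(-A)^{1/2}$ is infinite-time admissible. Their proof needs the Weiss property for all the generators $A-\lambda I$, $\lambda>0$, with a uniform constant, and it passes through the estimate
\begin{equation}\label{eq:rate}
K_\eta(C)\le c\,m_{1/\eta}(C).
\end{equation}
They also constructed operators which satisfy (B1) and are not admissible, and they observed that Zwart's logarithmic strengthening of (A1) \cite{Z05} always implies ITZCA. For recent results on the zero class when outputs are measured in $L^1$, see \cite{PS}.

Here the structural assumptions are replaced by a necessary and sufficient condition. For any semigroup and any $Y$, the condition $m_r(C)\to0$ characterizes the zero class if and only if the semigroup has the finite-time Weiss property for $Y$. If it does not have this property, the characterization fails even among admissible operators. We do not describe the semigroups with the Weiss property intrinsically; we show that the two problems have the same answer.

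Section \ref{sec:weiss} collects the facts on admissibility that we need. In Section \ref{sec:zero} we prove the result just described (Theorem \ref{thm:main}) and its infinite-time version (Theorem \ref{thm:inf}), which contains the theorem of \cite{JPP09}. Section \ref{sec:counter} disproves two natural strengthenings: the infinite-time version does not extend to all bounded semigroups, and the Weiss property does not imply (\ref{eq:rate}).

\section{Equivalent conditions for the Weiss property}\label{sec:weiss}

The following known results will be used.

\begin{theorem}\label{thm:known}
A semigroup has the infinite-time Weiss property for $Y$ in each of these cases:
\begin{enumerate}
\item it is a contraction semigroup and $\dim Y<\infty$ \cite{JP};
\item it is exponentially stable and right-invertible \cite{W91};
\item it is bounded analytic and $(-A)^{1/2}$ is infinite-time admissible \cite{LM}.
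\end{enumerate}
There is an exponentially stable semigroup on a separable Hilbert space which does not have this property for $Y=\CC$ (\cite{JZ}; see also \cite{Ha}).
\end{theorem}

In this section $M=\sup_{t\ge0}\|T(t)\|$ is finite, and $\CC_+$ is the open right half-plane. On $L^2(0,\infty;Y)$ let $S(t)$ be the left shift and $\Pi_\eta$ the multiplication by the indicator function of $(0,\eta)$. Put $e_\lambda(t)=e^{-\lambda t}$ and $k_s=\sqrt{2\re s}\,e_{\bar s}$, so that $\|k_s\|_2=1$ for $s\in\CC_+$.

If $C$ is infinite-time admissible, then $x\mapsto CT(\cdot)x$ extends to the {\em output map} $\Psi:H\to L^2(0,\infty;Y)$, which satisfies $S(t)\Psi=\Psi T(t)$ and $\|\Pi_\eta\Psi\|=K_\eta(C)$. Conversely, every bounded operator with this intertwining property is the output map of an infinite-time admissible operator \cite{W89}. Taking Laplace transforms gives
\begin{equation}\label{eq:kernel}
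\Psi^*(k_sy)=\sqrt{2\re s}\,(CR(s))^*y,\qquad s\in\CC_+,\quad y\in Y.
\end{equation}
Splitting $k_s$ at time $\eta$, we obtain
\begin{equation}\label{eq:nec}
m_0(C)\le K_\infty(C),\qquad m_r(C)\le K_\eta(C)+e^{-r\eta}K_\infty(C).
\end{equation}
In particular ITZCA implies (B1). Note also that $m_r(C)\to0$ whenever $C\in\LL(H,Y)$.

If the semigroup is exponentially stable, then the identity
\begin{equation}\label{eq:res}
CR(s)=CR(s+r)(I+rR(s))
\end{equation}
shows that $\sup_{s\in\CC_+}\|CR(s)\|\le c_r\,m_r(C)$ for each $r>0$. In this case (A1) holds as soon as one $m_r(C)$ is finite, and all the finite-time notions above agree with their infinite-time counterparts.

\begin{proposition}\label{prop:weiss}
For a bounded semigroup and a fixed $Y$ the following are equivalent.
\begin{enumerate}
\item The semigroup has the infinite-time Weiss property for $Y$.
\item Every $C\in\LL(D(A),Y)$ satisfying (B1) is infinite-time admissible.
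\item There is $\kappa>0$ such that $K_\infty(C)\le\kappa\,m_0(C)$ for all $C\in\LL(D(A),Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Only (2) $\implies$ (3) needs an argument. Since $\|CR(1)\|\le m_0(C)$ and $m_r\le m_0$, the operators satisfying (B1) form a Banach space under $m_0$. Apply the uniform boundedness principle to the maps $C\mapsto\Pi_\eta CT(\cdot)x$, where $\eta<\infty$, $x\in D(A)$ and $\|x\|\le1$. This gives $K_\infty\le\kappa'm_0$ on that space.

If $C$ satisfies (A1) and $\mu>0$, then $C_\mu=\mu CR(\mu)$ is bounded and $m_0(C_\mu)\le Mm_0(C)$, so $C_\mu$ satisfies (B1). As $\mu\to\infty$ we have $C_\mu T(t)x\to CT(t)x$ for $x\in D(A)$. Fatou's lemma gives (3) with $\kappa=M\kappa'$.
\end{proof}

\begin{lemma}\label{lem:bad}
Let $\Tt$ be exponentially stable, without the Weiss property for $Y$. Then there are $C_n\in\LL(H,Y)$ with compact output maps $\Psi_n$, and unit vectors $x_n$, such that
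\[
\|\Psi_n\|=\|\Psi_nx_n\|=1,\qquad m_0(C_n)\to0.
\]
\end{lemma}

\begin{proof}
Let $C$ satisfy (A1) without being admissible. With $C_\mu$ as above, $m_0(C_\mu)$ stays bounded, while the finite numbers $K_\infty(C_\mu)$ tend to infinity by Fatou's lemma. Compose $C_\mu$ with a finite-rank orthogonal projection in $Y$ which retains at least half of $K_\infty(C_\mu)$, and normalize. By exponential stability the output map of a bounded operator of finite rank is Hilbert--Schmidt. So it is compact and attains its norm.
\end{proof}

Finally, a bounded analytic operator-valued function $G$ on $\CC_+$ acts between the corresponding $L^2(0,\infty)$ spaces by multiplication of Laplace transforms. This operator, also written $G$, has norm $\|G\|_\infty$. Its adjoint commutes with left shifts, and
\begin{equation}\label{eq:mult}
G^*(k_sy)=k_sG(s)^*y,\qquad \|\Pi_{1/r}G\|\le e\sup_{\re s>r}\|G(s)\|.
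\end{equation}
The inequality follows from $\|\Pi_{1/r}Gu\|_2\le e\|e_rGu\|_2$ and Plancherel's theorem. Taking $G(s)=\phi(\bar s)^*$ we see that, for bounded analytic $\phi$,
\begin{equation}\label{eq:toep}
e_\lambda y\mapsto e_\lambda\phi(\lambda)y\quad(\lambda\in\CC_+)\quad\mbox{extends to an operator of norm }\|\phi\|_\infty.
\end{equation}

\section{Equivalent conditions for the zero-class characterization}\label{sec:zero}

We shall write an admissible operator satisfying (B1) as the sum of one with small $m_0$ and one with small $K_\eta$. This is done under the following assumption.
\begin{itemize}
\item (H) The semigroup is bounded, and either $T(1)$ is similar to a contraction or $t\mapsto T(t)$ is norm continuous on $(0,\infty)$.
\end{itemize}
Contraction semigroups and bounded analytic semigroups satisfy (H). So do exponentially stable semigroups, since for them $T(1)$ is a contraction in the equivalent norm $(\sum_{j\ge0}\|T(j)x\|^2)^{1/2}$.

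In the next lemma the output is damped by negative feedback through a positive real function, a device familiar from colocated feedback (see for instance \cite{CW}).

\begin{lemma}\label{lem:feedback}
Assume (H), and let $C$ be infinite-time admissible and satisfy (B1). Given $\eps,\rho>0$, there are $r>0$ and an analytic function $E:\CC_+\to\LL(Y)$ such that $\|E\|_\infty\le1$ and
\[
\sqrt{2\re s}\,\|E(s)CR(s)\|\le\eps\quad(0<\re s\le\rho),\qquad
\|I-E(s)\|\le\eps\quad(\re s>r).
\]
\end{lemma}

\begin{proof}
Write $J(s)=CR(s)$ and $M=\sup_t\|T(t)\|$. Suppose first that $T(1)$ is similar to a contraction. Choose $\tau\in(0,1]$ with $\sqrt{2\rho\tau}\,K_\infty(C)\le\eps/2$. In view of
\[
J(s)x=\int_0^\tau e^{-st}(\Psi x)(t)\,dt+e^{-s\tau}J(s)T(\tau)x,
\]
the first of the required inequalities will follow from
\begin{equation}\label{eq:goal}
2\re s\,\|E(s)J(s)T(\tau)\|^2\le\eps^2/4,\qquad s\in\CC_+.
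\end{equation}

There is a bounded operator $P_0\ge I$ such that $Q=P_0-T(1)P_0T(1)^*\ge0$. Put
\[
P=\int_0^1T(t)P_0T(t)^*\,dt.
\]
Since $\|T(\tau)^*x\|\le M\|T(t)^*x\|$ for $t\le\tau$, we have $T(\tau)T(\tau)^*\le M^2\tau^{-1}P$. Integrating the derivative of $\langle P_0T(t)^*v,T(t)^*v'\rangle$ over $[0,1]$ gives
\[
\langle PA^*v,v'\rangle+\langle Pv,A^*v'\rangle=-\langle Qv,v'\rangle,\qquad v,v'\in D(A^*).
\]
With $v=R(z)^*x$ and $v'=R(w)^*x'$ this becomes
\begin{equation}\label{eq:lyap}
R(w)\big[(w+\bar z)P+Q\big]R(z)^*=R(w)P+PR(z)^*,\qquad w,z\in\CC_+.
\end{equation}
Define
\[
\Gamma(w,z)=J(w)\big[(w+\bar z)P+Q\big]J(z)^*.
\]
This is analytic in $w$, and $\Gamma(w,z)^*=\Gamma(z,w)$. Moreover $\Gamma(w,z)-\Gamma(w',z)$ does not depend on $z$. For bounded $C$ this is clear from (\ref{eq:lyap}). In general we apply it to $\mu CR(\mu)$ and let $\mu\to\infty$, using that $\mu R(\mu)^*\to I$ strongly.

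For $r\ge1$, to be chosen below, let $\delta=(2\|P\|+\|Q\|)\,m_r(C)^2$. If $\re s>r$ and $w,z\in\{s,s+r\}$, then $w+\bar z$ is a positive number not exceeding $4\re s$, and so
\begin{equation}\label{eq:delta}
\|\Gamma(w,z)\|\le\frac{m_r(C)^2}{2\re s}\big(4\re s\,\|P\|+\|Q\|\big)\le\delta.
\end{equation}
Consider the analytic function
\[
F(s)=\Gamma(s,1)-\Gamma(s+r,1)+\delta I,\qquad s\in\CC_+.
\]
Replacing the second argument $1$ by $s$, we see that $\|F(s)\|\le3\delta$ for $\re s>r$. Replacing it by $s$ in $F(s)$ and by $s+r$ in $F(s)^*$, and using (\ref{eq:delta}) at $s+r$, we find for all $s\in\CC_+$ that
\[
F(s)+F(s)^*=\Gamma(s,s)-\Gamma(s+r,s+r)+2\delta I\ge2\re s\,J(s)PJ(s)^*\ge0.
\]
Let $\gamma=\eps^2\tau/(2M^2)$ and $E(s)=\gamma(\gamma I+F(s))^{-1}$. Then $E$ is analytic, $\|E\|_\infty\le1$ and $EF=\gamma(I-E)$. Hence, at each point $s\in\CC_+$,
\[
2\re s\,EJPJ^*E^*\le E(F+F^*)E^*=\gamma(E+E^*-2EE^*)\le\tfrac12\gamma I,
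\]
the last step being $(E-\frac12I)(E-\frac12I)^*\ge0$. Together with $T(\tau)T(\tau)^*\le M^2\tau^{-1}P$ this proves (\ref{eq:goal}). Also $\|I-E(s)\|\le3\delta/\gamma$ for $\re s>r$, and by (B1) this is at most $\eps$ if $r$ is large.

Now suppose that the semigroup is norm continuous on $(0,\infty)$. By the Riemann--Lebesgue lemma and a Neumann series about the line $\re s=1$, we have $\|R(s)\|\to0$ as $|s|\to\infty$ in the strip $0<\re s\le\rho$. By (\ref{eq:res}) the corresponding upper limit of $\|J(s)\|$ is at most $m_0(C)/\sqrt{2r}$ for every $r>0$, so it is zero. Thus $\sqrt{2\re s}\,\|J(s)\|\le\eps$ in the strip outside some disc $|s|\le b$. Take $E(s)=s(s+\mu)^{-1}I$ with $\mu>b\,m_0(C)/\eps$, and $r=\mu/\eps$.
\end{proof}

The operator $E\Psi$ is in general not an output map. The operator $E^*\Psi$ is one, an observation which underlies Zwart's functional calculus \cite{Z12}, but the lemma does not estimate it. We therefore replace $E$ by a multiplier which is almost self-adjoint. Compare the use of nearly positive elements of operator algebras in \cite{BR}.

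\begin{theorem}\label{thm:split}
Assume (H), and let $C\in\LL(D(A),Y)$ be infinite-time admissible. Then (B1) holds if and only if for every $\eps>0$ there are $\eta>0$ and infinite-time admissible $C_1,C_2\in\LL(D(A),Y)$ with
\[
C=C_1+C_2,\qquad m_0(C_1)\le\eps,\qquad K_\eta(C_2)\le\eps.
\]
\end{theorem}

\begin{proof}
Such a decomposition gives $\lim_{r\to\infty}m_r(C)\le2\eps$ by (\ref{eq:nec}), which proves one direction.

For the other we may assume that $\|\Psi\|\le1$. Choose $\rho>0$ with $m_\rho(C)\le\eps$. The sums $\sum_{j=1}^nj^{-1}\sin j\theta$ are bounded uniformly in $n$ and $\theta$. So we can fix $n$ such that
\[
p(z)=\Big(\sum_{j=1}^n\frac1j\Big)^{-1}\sum_{j=1}^n\frac{z^j}{j}
\]
satisfies $|\im p|\le\eps/2$ on the unit circle. Take $E$ and $r$ from Lemma \ref{lem:feedback}, with $\eps/n$ in place of $\eps$, and put $G=p(E)$.

The function $G$ is a convex combination of $E,\dots,E^n$. Hence $\|G(s)CR(s)\|\le\|E(s)CR(s)\|$ and $\|I-G(s)\|\le n\|I-E(s)\|$. Using the lemma for $\re s\le\rho$, the choice of $\rho$ for $\re s>\rho$, and (\ref{eq:mult}), we get
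\begin{equation}\label{eq:G}
\sqrt{2\re s}\,\|G(s)CR(s)\|\le\eps\quad(s\in\CC_+),\qquad\|\Pi_{1/r}(I-G)\|\le e\eps.
\end{equation}
By the theorem of Sz.-Nagy, the contraction $E$ on $L^2(0,\infty;Y)$ has a unitary power dilation $\mathcal U$. Then $G-G^*$ is a compression of $p(\mathcal U)-p(\mathcal U)^*$, so
\[
\|G-G^*\|\le\eps.
\]

As $G^*$ commutes with left shifts, $G^*\Psi$ is the output map of an infinite-time admissible $C_1\in\LL(D(A),Y)$. For unit vectors $y\in Y$, (\ref{eq:kernel}), (\ref{eq:mult}) and (\ref{eq:G}) give
\[
\|\Psi^*G(k_sy)\|\le\eps+\|\Psi^*(k_sG(s)^*y)\|=\eps+\sqrt{2\re s}\,\|(G(s)CR(s))^*y\|\le2\eps.
\]
Thus $m_0(C_1)\le2\eps$. For $C_2=C-C_1$ we have
\[
K_{1/r}(C_2)=\|\Pi_{1/r}(I-G^*)\Psi\|\le\|\Pi_{1/r}(I-G)\|+\|G-G^*\|\le4\eps.
\]
Since $\eps$ was arbitrary, the proof is complete.
\end{proof}

Our main result requires no assumption on the semigroup or on the dimension of $Y$.

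\begin{theorem}\label{thm:main}
Let $\Tt$ be a $C_0$-semigroup on a Hilbert space and let $Y$ be a Hilbert space. With $C$ ranging over $\LL(D(A),Y)$, the following are equivalent.
\begin{enumerate}
\item The semigroup has the finite-time Weiss property for $Y$.
\item $C$ is zero-class admissible if and only if $m_r(C)\to0$ as $r\to\infty$.
\item Every $C$ with $m_r(C)\to0$ is finite-time admissible.
\item Every finite-time admissible $C$ with $m_r(C)\to0$ is zero-class admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
None of the four statements changes when $A$ is replaced by $A-\beta I$ with $\beta>0$. So we may assume exponential stability. Then (H) holds, finite-time and infinite-time notions agree, and $m_r(C)\to0$ is the same as (B1).

Clearly (2) implies (3) and (4), and (3) implies (1) by Proposition \ref{prop:weiss}.

(1) $\implies$ (2). Necessity of (B1) follows from (\ref{eq:nec}). If $C$ satisfies (B1), then it is admissible by (1). With $\kappa$ from Proposition \ref{prop:weiss}, Theorem \ref{thm:split} gives for each $\eps>0$ an $\eta>0$ such that
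\[
K_\eta(C)\le K_\infty(C_1)+K_\eta(C_2)\le(\kappa+1)\eps.
\]

(4) $\implies$ (1). Suppose that (1) fails, and take $C_n$, $\Psi_n$, $x_n$ from Lemma \ref{lem:bad}. For $x\in D(A)$ we have $\|\Psi_nx\|_2\le\|C_nR(1)\|\,\|T(\cdot)(I-A)x\|_2\to0$. By (\ref{eq:kernel}) also $\Psi_n^*(k_sy)\to0$. By density, $\Psi_n\to0$ and $\Psi_n^*\to0$ strongly. Since each $\Psi_j$ is compact, we may pass to a subsequence with
\[
m_0(C_n)\le2^{-n},\qquad\|\Psi_n\Psi_j^*\|+\|\Psi_n^*\Psi_j\|\le4^{-n}\quad(j<n).
\]
The series $C=\sum_nC_n$ converges in the norm $m_0$, so $C$ satisfies (B1). By the Cotlar--Stein lemma the partial sums of $\sum_n\Psi_n$ are uniformly bounded. On $D(A)$ they converge to $x\mapsto CT(\cdot)x$. Hence $C$ is admissible, and its output map is the strong sum $\Psi=\sum_n\Psi_n$.

The unit vectors $u_n=\Psi_nx_n$ satisfy $\Psi_n^*u_n=x_n$, and therefore
\[
\|\Psi x_n-u_n\|_2\le\sum_{j\ne n}\|\Psi_j\Psi_n^*\|\le n4^{-n}.
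\]
As in \cite{W91}, we use that $tu_n(t)$ has Laplace transform $C_nR(s)R(s)x_n$. Its $L^2$ norm is thus at most $\sup_{s\in\CC_+}\|C_nR(s)\|\,\|T(\cdot)x_n\|_2$, which tends to zero by (\ref{eq:res}). So $\|(I-\Pi_\eta)u_n\|_2\to0$ for every $\eta>0$. It follows that $K_\eta(C)\ge1$ for every $\eta>0$, and (4) fails.
\end{proof}

\begin{theorem}\label{thm:inf}
Assume (H). Then (B1) is equivalent to ITZCA for all $C\in\LL(D(A),Y)$ if and only if the semigroup has the infinite-time Weiss property for $Y$. The necessity of the Weiss property holds for every bounded semigroup.
\end{theorem}

\begin{proof}
Necessity is contained in Proposition \ref{prop:weiss}. For sufficiency, the proof of (1) $\implies$ (2) above uses only (\ref{eq:nec}), Proposition \ref{prop:weiss} and Theorem \ref{thm:split}, all of which are valid under (H).
\end{proof}

The three classes in Theorem \ref{thm:known} satisfy (H), so \cite[Theorem 3.3]{JPP09} is a special case.

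\section{Counterexamples}\label{sec:counter}

The first example shows that (H) cannot be weakened to boundedness in Theorem \ref{thm:inf}.

\begin{theorem}\label{thm:ex1}
There is a bounded semigroup on a separable Hilbert space such that
\begin{enumerate}
\item it has the infinite-time Weiss property for every Hilbert space $Y$;
\item some $C\in\LL(D(A),\CC)$ satisfies (B1), but $K_\eta(C)\ge1$ for all $\eta>0$.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:main}, this semigroup has the infinite-time but not the finite-time Weiss property. The second example shows that Theorem \ref{thm:main} cannot be obtained from (\ref{eq:rate}), or from any nonlinear version of it.

\begin{theorem}\label{thm:ex2}
Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(t)\to0$ as $t\to0$. There are an exponentially stable semigroup on a separable Hilbert space which has the Weiss property for $Y=\CC$, and an operator $C\in\LL(D(A),\CC)$ satisfying (B1), such that
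\[
\limsup_{\eta\to0}\frac{K_\eta(C)}{\omega(m_{1/\eta}(C))}=\infty.
\]
\end{theorem}

Both examples are direct sums, like those in \cite{JPP09}. Each summand is the left shift on $L^2=L^2(0,\infty)$ with an equivalent norm. The norm incorporates the Jacob--Zwart example at short times. At long times it incorporates many exponentials, at lacunary scales so that the semigroup stays bounded. This use of lacunarity is in the spirit of Foguel's example \cite{Fo}.

Fix the semigroup $(T_0(t))_{t\ge0}$ on $H_0$ given by the last part of Theorem \ref{thm:known}, and let $M_0$ be its bound. For $N\in\NN$, Lemma \ref{lem:bad} provides an output map $W_N:H_0\to L^2$ and a unit vector $x_N$ with $\|W_N\|=\|W_Nx_N\|_2=1$ and $\|W_N^*k_s\|\le N^{-1/2}$ for all $s\in\CC_+$. The dilates $(W_{N,\nu}x)(t)=\sqrt\nu\,(W_Nx)(\nu t)$, $\nu>0$, satisfy the same norm conditions. Let
\[
V=\theta e_\beta W_{N,\nu},\qquad0<\theta\le1,\quad\beta\ge0.
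\]
Then $\|V\|\le1$, $\|V^*k_s\|\le N^{-1/2}$ and $S(t)V=e^{-\beta t}VT_0(\nu t)$.

Let $\Sigma\subset(0,\infty)$ be a nonempty bounded set such that the intervals $[\sigma,2N\sigma)$, $\sigma\in\Sigma$, are disjoint. Put
\[
\Lambda=\{\sigma(1+2\pi iNl):\sigma\in\Sigma,\ l\in\mathbb Z\},\qquad\lambda'=\lambda+N\re\lambda,
\]
and for finitely supported $\xi\in\ell^2(\Lambda)$ define
\[
U\xi=\sum_{\lambda\in\Lambda}\xi_\lambda\sqrt{\re\lambda}\,(e_\lambda-e_{\lambda'}).
\]

\begin{lemma}\label{lem:Z}
The map $U$ extends to an operator $\ell^2(\Lambda)\to L^2$ with $\|U\|^2\le10$. Let $Z$ be $L^2$ with the Hilbert quotient norm
\[
\|y\|_Z^2=\inf\big\{\|x\|^2+\|g\|_2^2+\|\xi\|^2:\ y=Vx+N^{-1/2}g+U\xi\big\}.
\]
Then
\begin{enumerate}
\item $\frac14\|y\|_2\le\|y\|_Z\le N^{1/2}\|y\|_2$;
\item $\|S(\tau)y\|_Z\le(M_0+8)\|y\|_Z$ for $\tau\ge0$;
\item $\sqrt{2\re\lambda}\,\|e_\lambda\|_Z\le2$ for $\lambda\in\Lambda$;
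\item $|\langle y,k_s\rangle_{L^2}|\le5N^{-1/2}\|y\|_Z$ for $\re s\ge N\max\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_\sigma(t)=(1-e^{-N\sigma t})e^{-\sigma t/2}$, so that $\rho_\sigma(t)\le\min(1,N\sigma t,e^{-\sigma t/2})$. For fixed $t>0$ at most one $\sigma\in\Sigma$ has $\sigma\le1/t\le N\sigma$. Consecutive values of $\sigma$, and of $N\sigma$, differ by a factor of at least $2$. So the terms with $N\sigma t<1$ and those with $\sigma t>1$ each sum to at most $2$, and
\begin{equation}\label{eq:five}
\sum_{\sigma\in\Sigma}\rho_\sigma(t)\le5.
\end{equation}

Let $\xi^\sigma$ be the restriction of $\xi$ to the line $\re\lambda=\sigma$. We have $U\xi=\sum_\sigma\rho_\sigma f_\sigma$, where
\[
f_\sigma(t)=\sqrt\sigma\,e^{-\sigma t/2}\sum_{\re\lambda=\sigma}\xi_\lambda e^{-it\im\lambda}.
\]
The last sum has period $1/(N\sigma)$ and mean square $\|\xi^\sigma\|^2$. Bounding a decreasing weight on each period by its value at the left endpoint, we get
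\begin{equation}\label{eq:period}
\int_0^\infty e^{-rt}|f_\sigma(t)|^2\,dt\le\Big(\frac1N+\frac\sigma{\sigma+r}\Big)\|\xi^\sigma\|^2,\qquad r\ge0.
\end{equation}
By (\ref{eq:five}) and the Cauchy--Schwarz inequality, $|U\xi|^2\le5\sum_\sigma|f_\sigma|^2$. With $r=0$ this gives $\|U\|^2\le10$, and (1) follows. With $r=\re s\ge N\max\Sigma$ it gives
\[
|\langle U\xi,k_s\rangle|^2\le2\int_0^\infty e^{-rt}|U\xi(t)|^2\,dt\le\frac{20}N\|\xi\|^2,
\]
and (4) follows.

For (2), put $\tilde\xi_\lambda=e^{-\lambda\tau}\xi_\lambda$ and let $\tilde f_\sigma$ correspond to $\tilde\xi$. Then
\[
S(\tau)U\xi=U\tilde\xi+h,\qquad h=\sum_\sigma(1-e^{-N\sigma\tau})\,e_{(N+1/2)\sigma}\tilde f_\sigma.
\]
By (\ref{eq:period}) with $r=(2N+1)\sigma$, and by (\ref{eq:five}),
\[
\|h\|_2\le\sqrt{2/N}\sum_\sigma(1-e^{-N\sigma\tau})e^{-\sigma\tau}\|\xi^\sigma\|\le8N^{-1/2}\|\xi\|.
\]
If $y$ is represented by $(x,g,\xi)$, then $S(\tau)y$ is represented by $(e^{-\beta\tau}T_0(\nu\tau)x,\,S(\tau)g+N^{1/2}h,\,\tilde\xi)$. This proves (2).

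For (3), let $\sigma=\re\lambda$ and let $\xi$ be the unit coordinate vector at $\lambda$. Then $\sqrt\sigma\,e_\lambda=U\xi+\sqrt\sigma\,e_{\lambda'}$, so $\sigma\|e_\lambda\|_Z^2\le1+N/(2N+2)\le2$.
\end{proof}

We also need that $\Lambda$ controls bounded analytic functions. The next lemma is a quantitative form of a familiar property of dominating sequences \cite{BSZ}.

\begin{lemma}\label{lem:sample}
There is $q_N\in(0,1)$, depending only on $N$, with the following property. Let $\sigma_1<\dots<\sigma_j$ belong to $\Sigma$. Let $\phi$ be an operator-valued analytic function on $\re\lambda>\sigma_1/2$ which is bounded by $L$, and by $L_0$ at the points of $\Lambda$ in this half-plane. Then
\[
\|\phi(\lambda)\|\le\max(2L_0,q_N^jL),\qquad\re\lambda\ge\sigma_j.
\]
\end{lemma}

\begin{proof}
We may take $\phi$ scalar. Since $\sigma_{i+1}/2\ge\sigma_i$, induction reduces the claim to the case $j=1$, $L>2L_0$. In the half-plane $\re\lambda>\sigma_1/2$, each point of the line $\re\lambda=\sigma_1$ has pseudohyperbolic distance at most $d=\pi N/\sqrt{1+\pi^2N^2}$ from $\Lambda$. The Schwarz--Pick lemma gives $|\phi|\le q_NL$ on this line, with $q_N=(1+2d)/(2+d)<1$. As $\phi$ is bounded, the same estimate holds to the right of the line.
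\end{proof}

The observation operators will be built from the functionals and operators
\[
\ell_by=b\int_0^\infty e^{-bt}y(t)\,dt,\qquad B_by=b\int_0^\infty e^{-bt}S(t)y\,dt,\qquad b>0.
\]
We have $\ell_bS(\cdot)y=B_by$ and $B_be_\lambda=b(b+\lambda)^{-1}e_\lambda$. On $L^2$ the $B_b$ are contractions, which therefore tend strongly to $I$ as $b\to\infty$ and to $0$ as $b\to0$. On $Z$ their norms are at most $M_0+8$. By Lemma \ref{lem:Z}(1) and (4), for either of the semigroups $S(t)$ and $e^{-t}S(t)$ on $Z$,
\begin{equation}\label{eq:ell}
m_0(\ell_b)\le c,\qquad m_r(\ell_b)\le cN^{-1/2}\quad(r\ge N\max\Sigma),
\end{equation}
where $c=5(M_0+8)$. Also $m_r(\ell_b)\to0$ as $r\to\infty$, since $\ell_b$ is bounded.

Below, $Z_n$, $\Lambda_n$ and $U_n$ are the objects constructed from data $N_n$, $\Sigma_n$, $V_n$. We put $H=\bigoplus_{n\ge1}Z_n$ and $u_n=V_nx_{N_n}$, so that $\|u_n\|_{Z_n}\le1$.

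\begin{proof}[Proof of Theorem \ref{thm:ex1}]
Let $N_n=2^n$, $\Sigma_n=\{2^{-k^2}:k\ge n\}$ and $V_n=W_{N_n,\nu_n}$. The disjointness condition holds, $N_n\max\Sigma_n\le1$, and $\Lambda_1\supset\Lambda_2\supset\cdots$.

We choose $\nu_n$ together with numbers $a_n<b_n$, starting from $a_1=1$. Given $a_n$, take $\nu_n$ so large that
\[
\|(I-\Pi_{1/n})u_n\|_2\le\frac1n,\qquad\|B_{a_n}u_n\|_2=\|B_{a_n/\nu_n}W_{N_n}x_{N_n}\|_2\le\frac1n.
\]
Then take $b_n>a_n$ with $\|B_{b_n}u_n-u_n\|_2\le1/n$, and put $a_{n+1}=2b_n$.

Let $T(t)$ act as $S(t)$ in each summand. This is a bounded $C_0$-semigroup by Lemma \ref{lem:Z}. The span $\mathcal E$ of the exponentials $e_\lambda\in Z_n$, for $\lambda\in\CC_+$ and $n\in\NN$, is a dense invariant subspace contained in $D(A)$. Hence it is a core.

(1) Let $C\in\LL(D(A),Y)$ with $m_0(C)\le1$, and fix $n$. For $v\in\CC^n$ regard $e_\lambda v$ as an element of $Z_1\oplus\dots\oplus Z_n$, and put
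\[
\phi(\lambda)v=C(e_\lambda v)=(1+\lambda)CR(1)(e_\lambda v).
\]
Then $\phi:\CC_+\to\LL(\CC^n,Y)$ is analytic. Since $R(\bar\lambda)(e_\lambda v)=e_\lambda v/(2\re\lambda)$, we have
\begin{equation}\label{eq:eigen}
\|\phi(\lambda)v\|\le\sqrt{2\re\lambda}\,\|e_\lambda v\|_H.
\end{equation}
By Lemma \ref{lem:Z}, $\|\phi\|\le N_n^{1/2}$ on $\CC_+$ and $\|\phi\|\le2$ on $\Lambda_n$. Infinitely many elements of $\Sigma_n$ lie below any given positive number, so Lemma \ref{lem:sample} gives $\|\phi\|_\infty\le4$. This bound is independent of $n$. The output of $e_\lambda v$ is $e_\lambda\phi(\lambda)v$, so (\ref{eq:toep}) yields
\[
\|CT(\cdot)y\|_2\le4\Big(\sum_n\|y_n\|_2^2\Big)^{1/2}\le16\|y\|_H,\qquad y=(y_n)\in\mathcal E.
\]
As $\mathcal E$ is a core, $K_\infty(C)\le16$.

(2) Put $C_ny=(\ell_{b_n}-\ell_{a_n})y_n$. By (\ref{eq:ell}), $m_1(C_n)\le2c\,2^{-n/2}$. Hence $C=\sum_nC_n$ converges in $\LL(D(A),\CC)$, and $m_r(C)\to0$ by dominated convergence. The value of $C$ at $e_\lambda\in Z_n$ is
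\[
\phi_n(\lambda)=\frac\lambda{a_n+\lambda}\cdot\frac{b_n-a_n}{b_n+\lambda},\qquad\mbox{and}\qquad
|\phi_n(\lambda)|\le\min\Big(1,\frac{|\lambda|}{a_n},\frac{b_n}{|\lambda|}\Big).
\]
Thus $\sum_n|\phi_n(\lambda)|^2\le5$. As in (1), it follows from (\ref{eq:toep}) that $C$ is infinite-time admissible. So $m_0(C)<\infty$, and (B1) holds.

The output of $u_n\in Z_n$ is $(B_{b_n}-B_{a_n})u_n$, so $K_{1/n}(C)\ge1-3/n$. Since $K_\eta(C)$ is nondecreasing in $\eta$, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex2}]
Starting from $\alpha_1=1$, choose integers $N_n\ge4$ so large that $\alpha_{n+1}=\alpha_nN_n^{-1/2}$ satisfies
\begin{equation}\label{eq:omega}
\omega(n\alpha_{n+1})\le4^{-n}\alpha_n.
\end{equation}
Choose $j_n$ with $q_{N_n}^{j_n}N_n^{1/2}\le1$. Then choose sets $\Sigma_n\subset[2,\infty)$ with $j_n$ elements such that all the intervals $[\sigma,2N_n\sigma)$, for $\sigma\in\Sigma_n$ and $n\in\NN$, are disjoint. Put $\beta_n=\max\Sigma_n$ and $V_n=2^{-n}e_{\beta_n}W_{N_n,\nu_n}$. Let $T(t)$ act as $e^{-t}S(t)$ in each summand, and let $C_ny=\ell_{b_n}y_n$. The semigroup is exponentially stable.

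The remaining parameters are chosen inductively. Given $Z_j$ and $b_j$ for $j<n$, take $r_n\ge N_n\beta_n$ with $\sum_{j<n}\alpha_jm_{r_n}(C_j)\le\alpha_{n+1}$. Then take $\nu_n$, and after it $b_n$, so large that $\|\Pi_{1/r_n}B_{b_n}u_n\|_2\ge2^{-n-1}$.

By (\ref{eq:ell}), $C=\sum_n\alpha_nC_n$ converges in the norm $m_0$, and so it satisfies (B1). Splitting the sum into the terms before, at and after $n$, and testing on $u_n\in Z_n$, we find
\[
m_{r_n}(C)\le(1+3c)\alpha_{n+1},\qquad K_{1/r_n}(C)\ge e^{-1}2^{-n-1}\alpha_n.
\]
Since $r_n\to\infty$, (\ref{eq:omega}) shows that the upper limit in the theorem is infinite.

It remains to prove the Weiss property. Let now $C\in\LL(D(A),\CC)$ be arbitrary, with $m_0(C)\le1$. We estimate its output on each of the three terms in the definition of the norm.

First, $(g_n)\mapsto(N_n^{-1/2}g_n)$ is a contraction $\iota:L^2(0,\infty;\ell^2)\to H$ which intertwines the contraction semigroup $e^{-t}S(t)$ with $T(t)$. So $C\iota$ satisfies (A1), and it is infinite-time admissible by Theorem \ref{thm:known}(1). Since $\iota$ maps the $n$th copy of $L^2$ isomorphically onto $Z_n$, the output map $\Psi$ of $C$ is defined and continuous on each $Z_n$. We extend it linearly to the algebraic direct sum $H_{00}$ of the $Z_n$. Then $\Psi\iota$ is bounded, and
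\begin{equation}\label{eq:test}
|\langle\Psi y,k_s\rangle|\le\|y\|_H,\qquad y\in H_{00},\quad s\in\CC_+.
\end{equation}

Second, let $\phi_n(\lambda)$ be the value of $C$ at $e_\lambda\in Z_n$, so that $\Psi e_\lambda=\phi_n(\lambda)e_{\lambda+1}$. As in (\ref{eq:eigen}), $\phi_n$ is analytic and $|\phi_n(\lambda)|\le\sqrt{2(1+\re\lambda)}\,\|e_\lambda\|_{Z_n}$. Hence $|\phi_n|\le(2N_n)^{1/2}$ for $\re\lambda>1$, and $|\phi_n|\le3$ on $\Lambda_n$. Lemma \ref{lem:sample} gives $|\phi_n|\le6$ for $\re\lambda\ge\beta_n$. Applying (\ref{eq:toep}) to $\phi_n(\beta_n+\cdot)$, and using the density of the exponentials, we get $\|\Psi(e_{\beta_n}y)\|_2\le6\|y\|_2$ for $y\in Z_n$. Thus $\|\Psi V_n\|\le6\cdot2^{-n}$, which is summable.

Third, let $\xi$ be a finitely supported sequence on the disjoint union of the $\Lambda_n$, with parts $\xi^{(n)}$, and let $y=(U_n\xi^{(n)})_n$. Then $\|y\|_H\le\|\xi\|$ and
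\[
\Psi y=e_1\sum_nU_n(\phi_n\xi^{(n)})+\sum_\lambda\xi_\lambda d_\lambda e_{\lambda'+1},
\]
where $d_\lambda=\sqrt{\re\lambda}\,(\phi_n(\lambda)-\phi_n(\lambda'))$ and $\lambda'=\lambda+N_n\re\lambda$ for $\lambda\in\Lambda_n$. The proof of (\ref{eq:five}) uses only the disjointness of the intervals, so it applies to all the $\Sigma_n$ together. By (\ref{eq:period}), the first term therefore has $L^2$ norm at most $3\sqrt{10}\,\|\xi\|$. By (\ref{eq:test}), the inner product of the second term with $k_s$ is then at most $11\|\xi\|$ in modulus. Taking the supremum over $\xi$ gives
\[
\sum_\lambda\frac{2\re s\,|d_\lambda|^2}{|s+\lambda'+1|^2}\le121,\qquad s\in\CC_+.
\]
This is the reproducing kernel test for a Carleson measure. By Carleson's embedding theorem \cite[Chapter II]{Ga}, the map $u\mapsto(\langle u,d_\lambda e_{\lambda'+1}\rangle)_\lambda$ is bounded from $L^2$ to $\ell^2$. Passing to the adjoint, the second term is also bounded in $L^2$ by a constant times $\|\xi\|$.

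The three estimates and the definition of the norms show that $\Psi$ is bounded on $H_{00}$. Since $H_{00}\cap D(A)$ is a core, $C$ is infinite-time admissible.
\end{proof}

\end{document}
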